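\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\hfl{\widehat{HFL}}
\newcommand\hflt{\widetilde{HFL}}
\newcommand\Ct{\widetilde{C}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Comultiplication in link Floer homology by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For braids $g,h\in B_n$, Baldwin constructed a comultiplication map $\hflt(m(T_{hg}))\to\hflt(m(T_g\#T_h))$ which preserves the transverse invariant $\widetilde\theta$. We give a simpler proof of his theorem. For suitable grid diagrams the two chain complexes have the same generators, and our map sends some of them to zero and fixes the rest. A second projection shows, without a K\"unneth formula, that $\widehat\theta(T_{hg})$ is non-zero whenever $\widehat\theta(T_g)$ and $\widehat\theta(T_h)$ are.
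\end{abstract}

\maketitle

\section{Introduction}

Two transverse links in the standard contact $\mathbb{R}^3$ can have the same topological type and the same self-linking numbers without being transversely isotopic. The first examples were found by Birman and Menasco \cite{bm3} and by Etnyre and Honda \cite{eh}. Many more have been detected by the invariant $\theta$ of Ozsv\'ath, Szab\'o and Thurston \cite{oszt}, which lives in link Floer homology; see \cite{not,vera,kng}. In these applications one has to show that $\widehat\theta$ is non-zero for some link, and direct computation is practical only for small diagrams.

Baldwin \cite{bal} found a way around this, and used it to produce infinitely many prime link types which are not transversely simple. Write $T_w$ for the transverse closure of a braid word $w\in B_n$, and $m(T_w)$ for its mirror. His results are as follows.

\begin{theorem}\label{thm:nat}
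For every $w\in B_n$ and every standard generator $\sigma_i$, there is a homomorphism
\[\widetilde\Phi:\hflt(m(T_{w\sigma_i}))\to\hflt(m(T_w))\]
with $\widetilde\Phi(\widetilde\theta(T_{w\sigma_i}))=\widetilde\theta(T_w)$.
\end{theorem}

\begin{theorem}\label{thm:comult}
For all $g,h\in B_n$, there is a homomorphism
\[\widetilde\mu:\hflt(m(T_{hg}))\to\hflt(m(T_g\#T_h))\]
with $\widetilde\mu(\widetilde\theta(T_{hg}))=\widetilde\theta(T_g\#T_h)$. The connected sum may be formed along any choice of components.
\end{theorem}

\begin{theorem}\label{thm:nonzero}
If $\widehat\theta(T_g)\neq0$ and $\widehat\theta(T_h)\neq0$, then $\widehat\theta(T_{hg})\neq0$.
\end{theorem}

Baldwin defines $\widetilde\Phi$ by superimposing two grid diagrams and counting pentagons. That this gives a chain map is shown by pairing off the decompositions of domains into a pentagon and a rectangle. He obtains $\widetilde\mu$ from a sequence of braid pictures, and Theorem \ref{thm:nonzero} from V\'ertesi's connected sum formula \cite{vera}, which uses holomorphic curves. Later generalizations also count polygons. The pinch maps of Baldwin, Lidman and Wong \cite{blw} count pentagons and triangles in a grid, and Tovstopyat-Nelip's comultiplication for braids about open books \cite{tn} counts holomorphic triangles.

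The point of this paper is that nothing needs to be counted. A braid can be drawn on a grid so that deleting a positive crossing moves only two $O$'s, inside a $2\times2$ block. The chain map then kills the generators which contain the center of the block and fixes all the others. The $X$'s do not move, so the cycle representing $\widetilde\theta$ is the same on both sides. For $\widetilde\mu$ we do this in $n-1$ blocks at once, which are located by one identity in the braid group.

Several ingredients come from earlier work. The plan of reaching $T_g\#T_h$ by stabilizing $T_{hg}$ and deleting positive crossings is Baldwin's. Moving two markings in a $2\times2$ block is the saddle move of Sarkar \cite{sarkar} and of Ozsv\'ath, Stipsicz and Szab\'o \cite[Chapter 8]{oss}, who use it to bound the slice genus. Lemma \ref{lem:switch} is a fully blocked form of their saddle maps; Sarkar uses the complementary projection, which goes in the opposite direction. The block decomposition in Section \ref{sec:sum} is the starting point of Kubota's combinatorial K\"unneth formula \cite{kub1,kub2}, whose acyclicity arguments we do not need. What we add is the observation that these elementary maps suffice for all three theorems. From Floer theory we use only the definition of $\theta$ and the standard facts recalled in Section \ref{sec:hfl}.

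\subsection*{Organization}
Section \ref{sec:grid} explains how we draw braids on grids, and Section \ref{sec:hfl} recalls the invariant $\theta$. Section \ref{sec:comult} proves Theorem \ref{thm:nat}, and Theorem \ref{thm:comult} for the sum along the first strands of $g$ and $h$. Section \ref{sec:sum} treats the other choices of components and proves Theorem \ref{thm:nonzero}.

\section{Grid diagrams and transverse braids}\label{sec:grid}

A closed braid about the $z$-axis is a transverse link for $\xi_{rot}=\ker(dz-y\,dx+x\,dy)$. Its transverse isotopy class is unchanged by conjugation and by positive stabilization \cite{osh}. Thus
\begin{equation}\label{eq:markov}
T_{a\sigma_m b}\ \text{ is transversely isotopic to }\ T_{ab}\qquad(a,b\in B_m),
\end{equation}
where the first braid has $m+1$ strands and the second has $m$.

Let $s$ be the shift $\sigma_i\mapsto\sigma_{i+1}$. For $a,b\in B_n$, the closure of $a\,s^{n-1}(b)\in B_{2n-1}$ is the connected sum of $T_a$ and $T_b$ along the last strand of $a$ and the first strand of $b$ (see \cite{bm2}). Put
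\[\delta=\sigma_1\cdots\sigma_{n-1},\qquad h\#g=\delta^{-1}h\delta\; s^{n-1}(g).\]
Then $T_{h\#g}$ is the connected sum $T_g\#T_h$ along the first strands of $g$ and $h$. Sums along other components are obtained by conjugating $g$ and $h$ separately.

A \emph{grid diagram} $G$ is a $k\times k$ array of squares with one $X$ and one $O$ in each row and column, never in the same square. It determines a braid word $w(G)$, read from bottom to top, as in \cite{kng}. In each column a strand runs upward from the $X$ to the $O$, leaving at the top and re-entering at the bottom if necessary. In each row a strand \emph{jumps} from the $O$ to the $X$, passing over any strands in its way. A jump to the right creates positive crossings, and a jump to the left creates negative ones.

Suppose that a $2\times2$ block of $G$ has $O$'s in its lower left and upper right squares, and that its other two squares are empty. To \emph{switch} the block is to move the $O$'s to those other two squares. See Figure \ref{fig:switch}.

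\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,mk/.style={circle,fill=white,inner sep=0.5pt}]
\begin{scope}
\draw[gray!50] (0,0) grid (4,2);
\draw[thick] (1.5,-0.6)--(1.5,0.33);
\draw[thick,->] (1.5,0.67)--(1.5,1.5)--(2.5,1.5)--(2.5,2.6);
\draw[thick,->] (0.5,-0.6)--(0.5,0.5)--(3.5,0.5)--(3.5,2.6);
\node[mk] at (0.5,0.5) {$O$}; \node[mk] at (1.5,1.5) {$O$};
\node[mk] at (3.5,0.5) {$X$}; \node[mk] at (2.5,1.5) {$X$};
\fill (1,1) circle (2.5pt);
\node at (2,-1.1) {$G$};
\end{scope}
\draw[->] (4.8,1)--(6.2,1);
\begin{scope}[xshift=7cm]
\draw[gray!50] (0,0) grid (4,2);
\draw[thick,->] (0.5,-0.6)--(0.5,1.5)--(2.5,1.5)--(2.5,2.6);
\draw[thick,->] (1.5,-0.6)--(1.5,0.5)--(3.5,0.5)--(3.5,2.6);
\node[mk] at (1.5,0.5) {$O$}; \node[mk] at (0.5,1.5) {$O$};
\node[mk] at (3.5,0.5) {$X$}; \node[mk] at (2.5,1.5) {$X$};
\fill (1,1) circle (2.5pt);
\node at (2,-1.1) {$G'$};
\end{scope}
\end{tikzpicture}
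\caption{A switch which deletes a positive crossing. The dot is the center of the block. Only the four relevant columns are shown.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:draw}
Every braid word is $w(G)$ for a grid diagram $G$ in which each positive letter has a $2\times2$ block of its own, such that switching any set of these blocks deletes the corresponding letters.
\end{lemma}

\begin{proof}
Start with strands on the vertical lines $x=1,\dots,n$, and let them jump to $x=n+1,\dots,2n$, rightmost first. Then draw the letters in turn. Suppose that the $t$th letter is $\sigma_i^{\pm1}$, and that the $i$th and $(i+1)$st strands are then at $x=p$ and $x=q$. With $\eps=10^{-t}$, use the jumps
\[
\sigma_i^{-1}:\quad q\to p-\eps;\qquad\qquad
\sigma_i:\quad p\to q-\eps,\quad q-\eps\to q+2\eps,\quad q\to q+\eps.
\]
Finally let the strands jump back to $x=1,\dots,n$, leftmost first. The opening and closing jumps cross nothing, and every jump before the closing ones lands on a new line. So we obtain a grid diagram for the word, with a row for each jump and a column for each line used.

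Consider a positive letter. Because $\eps$ decreases so quickly, no line of the diagram lies between $q-\eps$ and $q$. The $O$'s of its last two jumps therefore lie in a $2\times2$ block, as on the left of Figure \ref{fig:switch}. Switching the block replaces these two jumps by $q\to q+2\eps$ and $q-\eps\to q+\eps$, which cross nothing, and changes no other jump.
\end{proof}

\section{Link Floer homology and the transverse invariant}\label{sec:hfl}

We recall the complex of \cite{mos,most}. Glue opposite sides of $G$ to form a torus. A \emph{state} is a set of $k$ lattice points, one on each horizontal circle and one on each vertical circle. A \emph{rectangle from $\bx$ to $\by$} is an embedded rectangle whose lower left and upper right corners are the points of $\bx\setminus\by$, and whose other two corners are the points of $\by\setminus\bx$. It is \emph{clear} if it contains no $X$, no $O$, and no point of $\bx$ in its interior. The complex $\Ct(G)$ is the $\mathbb{Z}_2$-vector space spanned by the states, and the coefficient of $\by$ in $\partial\bx$ is the number of clear rectangles from $\bx$ to $\by$. Its homology is $\hflt(m(T))$, where $T=T_{w(G)}$.

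The upper right corners of the squares containing $X$'s form a state $\bz^+(G)$. It is a cycle, since every rectangle leaving it contains an $X$. Its homology class is $\widetilde\theta(T)$. The same state defines a class $\widehat\theta(T)\in\hfl(m(T))$. We use two standard facts.
\begin{enumerate}
\item There is an injection $j_*:\hfl(m(T))\to\hflt(m(T))$ taking $\widehat\theta(T)$ to $\widetilde\theta(T)$ \cite{most,not}.
\item If the braids of two grid diagrams are transversely isotopic, then some isomorphism between their groups $\hfl$ identifies the classes $\widehat\theta$. This is \cite[Theorem 7.1]{oszt}, translated to braids by \cite[Proposition 3]{kng}.
\end{enumerate}
The rank of $\hflt$ depends on the size of the grid. However, by (1) and (2), the groups $\hflt$ of any two diagrams for the same transverse link are related by homomorphisms in both directions which preserve $\widetilde\theta$. We are therefore free to choose a convenient diagram for each link.

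\section{The map $\Phi$ and comultiplication}\label{sec:comult}

\begin{lemma}\label{lem:switch}
Let $G'$ be obtained from $G$ by switching a block with center $c$. Then
\[
\phi(\bx)=\begin{cases}\bx&\text{if }c\notin\bx,\\ 0&\text{if }c\in\bx\end{cases}
\]
is a chain map $\Ct(G)\to\Ct(G')$, and $\phi(\bz^+(G))=\bz^+(G')$.
\end{lemma}

\begin{proof}
A rectangle with lower left or upper right corner at $c$ contains an $O$ of $G$. So the states containing $c$ span a subcomplex of $\Ct(G)$; call the quotient $N$. A rectangle with upper left or lower right corner at $c$ contains an $O$ of $G'$. So the states not containing $c$ span a subcomplex $N'$ of $\Ct(G')$. A rectangle with no corner at $c$ covers none of the block, all of it, or two adjacent squares of it, and hence is clear in $G$ exactly when it is clear in $G'$. Thus $N=N'$ as complexes, and $\phi$ is the composition
\[\Ct(G)\twoheadrightarrow N=N'\hookrightarrow\Ct(G').\]
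The two diagrams have the same $X$'s, so $\bz^+(G)=\bz^+(G')$. This state misses $c$, because the block contains no $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nat}]
Draw $w\sigma_i$ as in Lemma \ref{lem:draw}, switch the block of the last letter, and apply Lemma \ref{lem:switch}.
\end{proof}

For the comultiplication, put
\[\beta=\delta\sigma_n\delta^{-1},\qquad Q=s^{n-2}(\beta)\cdots s(\beta)\,\beta\in B_{2n-1}.\]
Deleting the middle letter from each of the $n-1$ factors turns $Q$ into a word for the identity.

\begin{lemma}\label{lem:braid}
The closure of $(h\#g)\,Q$ is transversely isotopic to $T_{hg}$.
\end{lemma}

\begin{proof}
By the braid relations, conjugation by $\delta\sigma_n=\sigma_1\cdots\sigma_n$ acts on $B_n$ as the shift $s$. Hence $\beta u\beta^{-1}=s(\delta^{-1}u\delta)$ for $u\in B_n$. Iterating, and using that the full twist $\delta^n$ is central in $B_n$, we find
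\[QuQ^{-1}=s^{n-1}(\delta^{1-n}u\,\delta^{n-1})=s^{n-1}(\delta u\delta^{-1}).\]
With $u=\delta^{-1}g\delta$, this gives
\[(h\#g)\,Q=\delta^{-1}h\delta\cdot Q\cdot\delta^{-1}g\delta.\]
On the right, the top generator $\sigma_{2n-2}$ occurs only once, as the middle letter of the first factor of $Q$. Removing it by \eqref{eq:markov} cancels that factor. The other factors are removed in turn in the same way, leaving the $n$-braid $\delta^{-1}hg\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comult} for $T_g\#T_h=T_{h\#g}$]
Let $G$ be the diagram of Lemma \ref{lem:draw} for the word $(h\#g)\,Q$. By Lemma \ref{lem:braid} it represents $T_{hg}$. Switch the blocks of the $n-1$ middle letters in $Q$. The result is a diagram $G'$ for $T_{h\#g}$. Send a state to zero if it contains the center of one of these blocks, and to itself otherwise. This is a composition of maps from Lemma \ref{lem:switch}, so it is a chain map $\Ct(G)\to\Ct(G')$ taking $\bz^+(G)$ to $\bz^+(G')$. Let $\widetilde\mu$ be the induced map on homology.
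\end{proof}

\section{Connected sums and non-vanishing}\label{sec:sum}

The remaining statements would follow from V\'ertesi's formula \cite{vera}. They need only the following weaker fact, which again comes from a projection and an inclusion.

\begin{lemma}\label{lem:sum}
There are homomorphisms
\[\hflt(m(T_{h\#g}))\ \rightleftarrows\ \hflt(m(T_h))\otimes\hflt(m(T_g))\]
which take $\widetilde\theta(T_{h\#g})$ and $\widetilde\theta(T_h)\otimes\widetilde\theta(T_g)$ to each other.
\end{lemma}

\begin{proof}
Draw $h$ and $g$ as in Lemma \ref{lem:draw}, but begin each drawing with an extra jump of the first strand: to $x=\frac32$ in both (Case $O$), or to $x=\frac12$ in both (Case $X$). We get diagrams $G_1$ and $G_2$, of sizes $k$ and $l$, whose bottom left squares are marked $O$ or $X$ according to the case. Place $G_1$ in the lower left and $G_2$ in the upper right of a grid of size $k+l$. Then exchange the columns of the $O$'s in rows $1$ and $k+1$, and call the result $G$.

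In row $1$ of $G$, the first strand of $G_2$ jumps left over $n-1$ strands and becomes the first strand of $G_1$. The next $k-1$ rows spell $h$. In row $k+1$ the first strand jumps back to the right over $n-1$ strands, and the remaining rows spell $s^{n-1}(g)$. So $w(G)=h\#g$.

Let $(a,b)$ denote both the square in column $a$ and row $b$ and its upper right corner. The rectangle with lower left corner $(a,b)$ and upper right corner $(a',b')$ consists of the squares in the product of cyclic intervals $(a,a']\times(b,b']$. Call a state \emph{split} if it lies in the union of the two blocks $\{1,\dots,k\}^2$ and $\{k+1,\dots,k+l\}^2$. The split states are the generators of $\Ct(G_1)\otimes\Ct(G_2)$, and $\bz^+(G)=\bz^+(G_1)\otimes\bz^+(G_2)$.

We claim that the clear rectangles between split states give the tensor product differential. A rectangle between split states has all its corners in one block, say the first; the second is symmetric. Let $\pi$ be the map on squares which replaces each coordinate greater than $k$ by $1$. The rectangle is $\pi^{-1}(r)$, where $r$ is the rectangle of $G_1$ with the same corners. Since $(1,1)$ is marked in $G_1$, the map $\pi$ sends the marked squares of $G$ onto those of $G_1$. So $\pi^{-1}(r)$ is free of markings exactly when $r$ is. In that case it misses the second block, which $\pi$ sends to $(1,1)$, and its interior contains the same points of the state as that of $r$. This proves the claim.

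In Case $O$, the squares $(k+1,1)$ and $(1,k+1)$ of $G$ are marked. A rectangle from a non-split state to a split state has its upper left and lower right corners in different blocks, so it contains one of these squares. Hence $\Ct(G_1)\otimes\Ct(G_2)$ is a quotient complex of $\Ct(G)$, which gives the map to the right.

In Case $X$, the squares $(1,1)$ and $(k+1,k+1)$ of $G$ are marked. A rectangle from a split state to a non-split state has its lower left and upper right corners in different blocks, so it contains one of these squares. Hence $\Ct(G_1)\otimes\Ct(G_2)$ is a subcomplex of $\Ct(G)$, which gives the map to the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comult} for other choices of components]
The chosen sum is $T_{h'\#g'}$ for some conjugates $g'$ and $h'$ of $g$ and $h$, and these have the same transverse closures as $g$ and $h$. Follow the map of Section \ref{sec:comult} by the rightward map of Lemma \ref{lem:sum} for $h,g$, and then by the leftward map for $h',g'$.
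\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
The map $\widetilde\mu$ of Section \ref{sec:comult}, followed by the rightward map of Lemma \ref{lem:sum}, takes $\widetilde\theta(T_{hg})$ to $\widetilde\theta(T_h)\otimes\widetilde\theta(T_g)$. The latter is non-zero by the hypothesis and the injectivity of $j_*$. So $\widetilde\theta(T_{hg})=j_*\widehat\theta(T_{hg})$ is non-zero, and therefore so is $\widehat\theta(T_{hg})$.
\end{proof}

\end{document}
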